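\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\PP{\mathbf P}\def\LL{\mathbf L}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\FF{\mathbb F}
\def\cO{\mathcal O}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cP{\mathcal P}
\def\cT{\mathcal T}\def\cA{\mathcal A}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\ra{\rightarrow}\def\e{\varepsilon}
\def\tors{\mathrm{tors}}\def\fr{\mathrm{fr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{ch}

\title{Calabi-Yau double mirrors that are not L-equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

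\begin{abstract}
Kuznetsov and Shinder conjectured that derived equivalent, simply connected projective manifolds are L-equivalent. We disprove this for Calabi-Yau manifolds in the strict sense: over $\CC$ in every dimension $n\ge 4$, and over $\QQ$ in dimension three. For $n\ge 9$ we find counterexamples which are also deformation equivalent, and have isomorphic integral Hodge structures in all degrees. They are built from Jacobians of genus two curves, and are distinguished by the torsion in the cohomology of a degeneration.

\medskip\noindent{\bf Keywords.} Calabi-Yau variety, derived equivalence, L-equivalence, compactified Jacobian, Brauer group.
\end{abstract}

\section{Introduction}

Two smooth projective varieties are called D-equivalent when their derived categories are equivalent. They are called L-equivalent when their classes in the Grothendieck ring $K_0(\Var)$ agree after multiplication by a power of $\LL=[\mathbb A^1]$. Kuznetsov and Shinder conjectured that, for simply connected varieties, the first relation implies the second \cite[Conjecture 1.6]{ks}; see also \cite{imou2}. Much of the evidence comes from pairs of Calabi-Yau manifolds, or double mirrors: the Pfaffian-Grassmannian threefolds \cite{bor}, the $G_2$ threefolds \cite{imou1}, the intersections of two Grassmannians \cite{bcp,or}, and Manivel's double spinor fivefolds \cite{man}. In the last two cases the partners are deformation equivalent, Hodge equivalent, D-equivalent and L-equivalent, without being birational.

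The implication fails for abelian varieties \cite{ef,imou2}, whence the assumption on the fundamental group. Meinsma then showed that it fails for hyperk\"ahler manifolds \cite{me}. In both cases the obstruction is the integral Hodge structure, and it is carried by holomorphic one-forms or two-forms. Two questions remain. Does the conjecture hold for Calabi-Yau manifolds, which have no such forms? Does it at least hold when the integral Hodge structures agree?

We answer both questions negatively. In this paper a {\it Calabi-Yau $n$-fold} is a smooth projective, geometrically simply connected variety with trivial canonical bundle, such that $h^{p,0}=0$ for $0<p<n$. Over $\CC$ and for $n\ge 3$, its Brauer group is the torsion subgroup of $H^3(X,\ZZ)$. We write $H_\fr=H/H_\tors$.

\begin{theorem}\label{A}
For every $n\ge 4$ there are D-equivalent complex Calabi-Yau $n$-folds $X$ and $Y$ with $\Br(X)=0$ and $\Br(Y)=\ZZ/2$. They are not L-equivalent.
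\end{theorem}

\begin{theorem}\label{B}
Let $r\ge 1$ and $n\ge 4r+1$. There are complex Calabi-Yau $n$-folds $X_\e$, indexed by $\e\in\{0,1\}^r$, with the following properties, where $|\e|=\sum\e_i$.
\begin{enumerate}
\item They are all D-equivalent.
\item For each $k$, the Hodge structures $H^k(X_\e,\ZZ)_\fr$ are all isomorphic. If $k=n$ is odd, they are Hodge isometric.
\item $\Br(X_\e)=(\ZZ/2)^{|\e|}$, and $X_\e$ is deformation equivalent to $X_{\e'}$ when $|\e|=|\e'|$.
\item No two of them are L-equivalent, or stably birational.
\end{enumerate}
\end{theorem}

For instance, the ninefolds $X_{(0,1)}$ and $X_{(1,0)}$ are deformation equivalent, Hodge equivalent, D-equivalent and not birational, like the double spinor varieties. But they are not L-equivalent. Letting $r$ grow, we get arbitrarily many such manifolds in a single deformation family.

\begin{theorem}\label{C}
There are Calabi-Yau threefolds over $\QQ$ which are D-equivalent over $\QQ$, but not L-equivalent over $\QQ$.
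\end{theorem}

We do not settle the case of complex Calabi-Yau threefolds. The two threefolds of Theorem \ref{C} become isomorphic over $\CC$. Moreover Theorem \ref{A} cannot hold as stated for $n=3$: D-equivalent threefolds with trivial canonical bundle can have different Brauer groups, but not when both are simply connected \cite{add}.

\smallskip
The proofs have three main ingredients.
\begin{enumerate}
\item The compactified Jacobians $J^0$ and $J^1$ of a family of genus two curves are D-equivalent. This comes from Arinkin's autoduality \cite{ar}, in the way found by Sawon \cite{saw} and by Addington, Donovan and Meachan \cite{adm} for curves on K3 surfaces. Meinsma's counterexample is a pair of that kind. We use other families, for which $J^0$ and $J^1$ have no two-forms and differ by a torsion class (Proposition \ref{brauer}).
\item Suitable elliptic fibrations over products of these Jacobians are Calabi-Yau. The cohomology that the fibration adds does not depend on the degrees of the Jacobians (Lemma \ref{clean}).
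\item Torsion in cohomology is an invariant of L-equivalence, as observed by Ekedahl \cite{ek}. We compose this invariant with the specialization morphism of Nicaise and Shinder \cite{ns}. The resulting obstruction separates varieties that have the same topology and the same Hodge structures (Proposition \ref{nonL}).
\end{enumerate}

\section{Compactified Jacobians}

\subsection{Families of genus two curves}

We work over $\CC$, except in Section \ref{three}. Let $(B,\cO_B(1))$ be one of
$$(\PP^1,\cO(1)),\qquad (\PP^1\times\PP^1,\cO(1,1)),\qquad (\PP^2,\cO(1)).$$
Choose general sections $a_0,\ldots,a_6$ of $\cO_B(2)$. Let $\cC\ra B$ be the double cover of $B\times\PP^1$ given by
$$y^2=f(x)=a_0+a_1x+\cdots+a_6x^6.$$
Squares have codimension three in the space $\mathbb A^7$ of binary sextics. So all the fibers of $\cC$ are integral curves of arithmetic genus two, with planar singularities. For $d=0,1$, let
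$$\pi:J^d\ra B$$
be the relative moduli space of rank one torsion free sheaves of degree $d$. It is flat and projective over $B$, and its fibers are integral surfaces which are local complete intersections \cite{aik,ak}. The variety $J^0$ has a zero section, and $J^1$ contains the theta divisor $\Theta\simeq\cC$.

Locally on $B$, the variety $J^d$ is pulled back from the analogous space $M^d$ over the set of all non square sextics. Let $c_0,\ldots,c_6$ be the coefficients of the sextic, seen as functions on $M^d$.

\begin{lemma}\label{higgs}
The variety $M^d$ is smooth of dimension nine. The critical locus $N$ of $c_0$ is smooth of codimension three, and $c_1$ vanishes on it. Locally along $N$ we have $c_0=v^2+uw$, where $u,v,w$ are equations of $N$.
\end{lemma}

\begin{proof}
By the spectral correspondence \cite{bnr}, $M^d$ parametrizes pairs $(\cE,\varphi)$, where $\cE$ is a rank two bundle of degree $d-3$ on $\PP^1$, the map $\varphi:\cE\ra\cE(3)$ is traceless, and the sextic $-\det\varphi$ is not a square. If $\cE=\cO(a)\oplus\cO(b)$ with $a-b\ge 4$, then $\varphi$ preserves $\cO(a)$ and $-\det\varphi$ is a square. Hence $H^1(\mathcal End(\cE)(2))=0$ for all our pairs.

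So the stack of pairs is open in a vector bundle over a smooth stack of bundles, and $\varphi\mapsto\varphi(0)\in\mathfrak{sl}_2$ is surjective on each fiber of this vector bundle. Take for $u,v,w$ the entries of $\varphi(0)$. If they vanish, then $x^2$ divides $\det\varphi$.
\end{proof}

By Bertini's theorem, $\cC$ and $J^d$ are smooth. Let $D\subset B$ be the discriminant divisor and $B^\circ=B-D$. Outside codimension two, $f$ is transverse to the discriminant hypersurface of $\mathbb A^7$, and the fibers of $\cC$ have at most one node.

\subsection{Self duality}

\begin{proposition}\label{FM}
For $d=0,1$ there is a Fourier-Mukai equivalence $D^b(J^0)\simeq D^b(J^d)$ which sends the structure sheaf of the zero section to $\cO_{J^d}$. Moreover, if $S\ra B$ is a morphism such that $J^0\times_BS$ and $J^1\times_BS$ are smooth and projective, these two varieties are D-equivalent.
\end{proposition}

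\begin{proof}
We argue as in \cite{adm}. Sheaves of degree zero have Euler characteristic $-1$, so there is a universal sheaf $\cF$ on $\cC\times_BJ^0$. We normalize it to be trivial over the zero section. On $J^d$ a universal sheaf $\cG$ exists \'etale locally. On the open subset of $J^0\times_BJ^d$ where one of the two sheaves is invertible, consider the line bundle
$$\lambda(\cF\otimes\cG)\otimes\lambda(\cO)\otimes\lambda(\cF)^{-1}\otimes\lambda(\cG)^{-1},$$
where $\lambda$ is the determinant of cohomology along the curves. The homotheties of $\cG$ act on it with weight $\chi(\cF\otimes\cG)-\chi(\cG)=0$, so it is globally defined. Let $\cP$ be its direct image on $J^0\times_BJ^d$. It is trivial over the zero section of the first factor.

\'Etale locally on $B$, the smooth locus of $\cC\ra B$ has a section, which identifies $J^d$ with $J^0$. Then $\cP$ becomes Arinkin's Poincar\'e sheaf, up to a line bundle from the first factor. Theorems A and C of \cite{ar}, which hold in families, say that this sheaf is flat over both factors, and that its relative convolutions with its dual are shifted line bundles on the diagonal. These properties are \'etale local on $B$ and stable under base change. So they hold for $\cP$ and for its pull-back over $S$, which therefore define equivalences.
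\end{proof}

\subsection{Monodromy}

Let $C$ be a smooth fiber of $\cC$ and $H=H^1(C,\ZZ)$. The cohomology of the corresponding fiber of $J^d$ is $\wedge^\bullet H$, as a representation of $\pi_1(B^\circ)$. A standard chain of vanishing cycles $\delta_1,\ldots,\delta_5\in H$ has $\langle\delta_i,\delta_{i+1}\rangle=1$ and $\langle\delta_i,\delta_j\rangle=0$ for $|i-j|\ge 2$. We have
$$H=H'\oplus H'',\qquad H'=\ZZ\delta_1\oplus\ZZ\delta_2,\qquad H''=\ZZ\delta_4\oplus\ZZ\delta_5,\qquad \delta_3=-\delta_1-\delta_5.$$
Put $\omega'=\delta_1\wedge\delta_2$ and $\omega''=\delta_4\wedge\delta_5$. The principal polarization is $\theta=\omega'+\omega''$.

\begin{lemma}\label{braid}
The group $\pi_1(B^\circ)$ has the same image in $\mathrm{Sp}(H)$ as the group generated by the transvections along $\delta_1,\ldots,\delta_5$. If $\dim B=2$, it is generated by five meridians $\sigma_i$ of $D$ which act by these transvections, and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$.
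\end{lemma}

\begin{proof}
Let $\Omega\subset\mathbb A^7$ be the set of sextics with distinct roots. Its open subset $\{c_6\neq0\}$ is the product of $\CC^*$ with the configuration space of six points in $\CC$. Putting back the divisor $\{c_6=0\}$ identifies the generator of $\pi_1(\CC^*)$ with a braid. So $\pi_1(\Omega)$ is generated by the five standard braids, which are meridians of the discriminant and act by the transvections.

The total space of $\cO_B(2)^{\oplus 7}$ is a projective cone over $B$ minus its vertex, and its general linear sections of codimension seven are the graphs of general sections $f$. Removing the discriminant divisor, which is irreducible, leaves a bundle $\Omega_B\ra B$ with fiber $\Omega$. Since $B$ is simply connected, $\pi_1(\Omega)$ surjects onto $\pi_1(\Omega_B)$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II.5.1]{gm}, the map $\pi_1(B^\circ)\ra\pi_1(\Omega_B)$ is surjective, and bijective if $\dim B=2$.
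\end{proof}

\begin{lemma}\label{cocycle}
The monodromy has no non zero invariants in $H$ or $\wedge^3H$, and no non zero coinvariants in $H$. Its invariants in $\wedge^2H$ are $\ZZ\theta$. If $\dim B=2$, a class in $H^1(B^\circ,\wedge^2H)$ which vanishes on the meridians of $D$ is zero.
\end{lemma}

\begin{proof}
The first claim holds because the $\delta_i$ span the unimodular lattice $H\simeq\wedge^3H$. Next, write $\wedge^2H=\ZZ\omega'\oplus\ZZ\omega''\oplus(H'\otimes H'')$, and denote also by $\sigma_i$ the transvections. We have $(\sigma_i-1)(\wedge^2H)=\delta_i\wedge\delta_i^\perp$, which is contained in $H'\otimes H''$ for $i\neq3$. The map
\begin{equation}\label{bij}
(\sigma_1-1,\sigma_2-1):H'\otimes H''\ra(\delta_1\otimes H'')\oplus(\delta_2\otimes H'')
\end{equation}
is bijective. The classes $\omega',\omega''$ are fixed by $\sigma_i$ for $i\neq 3$, and $(\sigma_3-1)\omega'=-(\sigma_3-1)\omega''=\pm\delta_1\wedge\delta_3$. This gives the invariants.

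Now let $z$ be a cocycle with $z_i=z(\sigma_i)\in\delta_i\wedge\delta_i^\perp$ for all $i$. By (\ref{bij}), we can subtract a coboundary and assume that $z_1=z_2=0$. For $|i-j|\ge2$, commutation gives $(\sigma_i-1)z_j=(\sigma_j-1)z_i$. So $z_4$ and $z_5$ are in the kernel of (\ref{bij}), hence vanish. Similarly $z_3$ is fixed by $\sigma_1$. The group $\delta_3\wedge\delta_3^\perp$ has basis $\delta_3\wedge\delta_1$ and $\delta_3\wedge(\delta_2+\delta_4)$, and $\sigma_1$ fixes only the multiples of the first vector. So $z$ is the coboundary of a multiple of $\omega'$.
\end{proof}

\subsection{Invariants}

\begin{proposition}\label{cy}
The variety $J^d$ is simply connected, with canonical bundle $\pi^*\omega_B(2)$. It is a Calabi-Yau threefold if $B=\PP^1$, and a Calabi-Yau fourfold if $B=\PP^1\times\PP^1$. If $B=\PP^2$, then $H^i(J^d,\cO)=0$ for $i>0$.
\end{proposition}

\begin{proof}
The fibers of $\pi$ are reduced, so $\pi_1(J^d)$ is a quotient of the fundamental group of a smooth fiber \cite[Lemma 1.5]{nori}. Being abelian, it is a quotient of the coinvariants of $H$, which vanish.

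The locus of line bundles in $J^d$ has complement of codimension two. It is a torsor under a group scheme with Lie algebra $\cO_B(-1)^{\oplus2}$, the first direct image of $\cO_\cC$. This gives the canonical bundle. The same Lie algebra is the normal bundle of the zero section $B\subset J^0$. By Proposition \ref{FM} we have $H^\bullet(J^d,\cO)=\mathrm{Ext}^\bullet_{J^0}(\cO_B,\cO_B)$, which is computed by a spectral sequence with terms $H^i(B,\wedge^j(\cO_B(-1)^{\oplus2}))$. The only non zero terms are $H^0(\cO_B)$ and, if $B\neq\PP^2$, the line $H^{\dim B}(\cO_B(-2))$.
\end{proof}

For the rest of this section $B$ is a surface. Let $\Sigma\subset B$ be a non empty finite set, outside which the fibers have at most one node and $f$ is transverse to the discriminant. Put $B'=B-\Sigma$. We may assume that $\Sigma\subset D$, and we let $j:B^\circ\ra B'$ be the inclusion. The letter $Z$ will stand for any of $\cC,J^0,J^1$, with projection $\pi$ to $B$, and $R^q$ for the restriction of $R^q\pi_*\ZZ$ to $B'$.

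\begin{lemma}\label{invcycle}
We have $R^q=j_*j^*R^q$ for all $q$.
\end{lemma}

\begin{proof}
Restrict to a small disc transverse to $D$, with special fiber $Z_0$, nearby fiber $Z_t$ and monodromy $T$. The singular locus $E$ of $Z_0$ is a point for $\cC$, and a smooth curve of genus one for $J^d$. Along $E$ the family has local equation $t=z_1z_2$ \cite{ckv}. So the vanishing cycles form a rank one local system $\Phi$ on $E$, placed in degree one, and there is an exact sequence
$$\cdots\ra H^q(Z_0)\ra H^q(Z_t)\stackrel{\rm can}{\longrightarrow}H^{q-1}(E,\Phi)\ra H^{q+1}(Z_0)\ra\cdots$$
with $T-1=\mathrm{var}\circ\mathrm{can}$. As $T\ne1$ on $H^1$, the system $\Phi$ is constant. For $J^d$, the image of $T-1$ on $\wedge^qH$ is $\delta\wedge(\wedge^{q-1}\delta^\perp)$, where $\delta$ is the vanishing cycle. This is a primitive sublattice of the same rank as the free group $H^{q-1}(E,\ZZ)$. The same is true for $\cC$. Hence var is injective and can is surjective in all degrees, and $H^q(Z_0)=\ker(T-1)$.
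\end{proof}

\begin{proposition}\label{brauer}
We have $H^3(J^0,\ZZ)_\tors=0$ and $H^3(J^1,\ZZ)_\tors=\ZZ/2$. Moreover $b_2(J^0)=b_2(J^1)$, and $H^3(J^0,\ZZ)\simeq H^3(J^1,\ZZ)_\fr$ as Hodge structures.
\end{proposition}

\begin{proof}
All the cohomology groups have integer coefficients, unless otherwise stated.

\smallskip\noindent{\bf Step 1.} Let $Z'=\pi^{-1}(B')$. The fibers over $\Sigma$ are integral of codimension two, so there is an exact sequence
$$0\ra H^3(Z)\ra H^3(Z')\ra\ZZ^\Sigma\ra H^4(Z),$$
and $H^2(Z)=H^2(Z')$. The class of a fiber is not torsion. So the kernel of the last map is the kernel of the sum $\ZZ^\Sigma\ra\ZZ$, which is $H^3(B')$. Hence $\pi^*$ is injective on $H^3(B')$, and $H^3(Z')=H^3(Z)\oplus H^3(B')$.

Consider the Leray spectral sequence $E_2^{p,q}=H^p(B',R^q)$. We have just seen that the differentials into $E^{3,0}$ vanish. Also $E_2^{4,0}=0$, since $B'$ is not compact. By Lemmas \ref{cocycle} and \ref{invcycle},
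$$E_2^{0,1}=E_2^{0,3}=E_2^{1,2}=0,\qquad E_2^{0,2}=\ZZ\gamma_Z,$$
where $\gamma_Z$ is $\theta$ for $J^d$, and the class of a point for $\cC$. The sheaf $R^1$ is the same for the three varieties. So they have the same $b_2$, and with $G=H^2(B',R^1)$ we get
\begin{equation}\label{H3}
H^3(Z)=G/\ZZ\, d_2\gamma_Z.
\end{equation}
Moreover a multiple of $\gamma_Z$ extends to a class in $H^2(Z)$ if and only if $d_2$ kills it.

\smallskip\noindent{\bf Step 2.} The double cover $\varpi:\cC\ra B\times\PP^1$ has ample branch divisor. For $\Lambda=\ZZ$ or $\ZZ/p$, the quotient $\varpi_*\Lambda/\Lambda$ is the extension by zero of a local system on a smooth affine threefold, so it has no cohomology in degrees $\le2$. Thus $H^2(\cC,\Lambda)=H^2(B\times\PP^1,\Lambda)$. It follows that $H^3(\cC)$ is torsion free, and that the degrees on $C$ of the classes in $H^2(\cC)$ are exactly the even integers. So $d_2\gamma_\cC$ has order two, and (\ref{H3}) gives $G_\tors=\ZZ/2$.

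\smallskip\noindent{\bf Step 3.} On $J^1$ the class $\theta$ extends, thanks to the divisor $\Theta$. Hence $H^3(J^1)=G$.

On $J^0$ a positive multiple of $\theta$ extends, by projectivity. Suppose that $\theta$ itself does. Since $h^{2,0}=0$, the generic fiber then carries a line bundle of class $\theta$. Its unique effective divisor is a translate of the curve by a unique point of $\Pic^1$, which must be rational over $\CC(B)$. We get a section of $J^1$ over the complement $B_1$ of a finite subset of $B$. The obstruction to representing this section by a sheaf lies in $\Br(B_1)$, and $\Br(B_1)=\Br(B)=0$ by purity. So the generic curve has a line bundle of degree one. It extends to $\cC$, contradicting Step 2.

Therefore $d_2\theta$ is the non zero torsion element of $G$, and $H^3(J^0)=G_\fr$.

\smallskip\noindent{\bf Step 4.} The mixed Hodge structure on $G\otimes\QQ$ depends only on the variation $H$ over $B^\circ$, and the Leray spectral sequence is compatible with it \cite{saito}. So the identification $H^3(J^0)=G_\fr=H^3(J^1)_\fr$ respects the Hodge structures.
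\end{proof}

\begin{proposition}\label{hodgeJ}
Let $B=\PP^2$. Then $H^k(J^0,\ZZ)_\fr\simeq H^k(J^1,\ZZ)_\fr$ as Hodge structures, for every $k$. Moreover the hyperplane class of $B$ annihilates $H^{\rm odd}(J^d,\QQ)$.
\end{proposition}

\begin{proof}
By (\ref{H3}), the restriction of a class in $H^3(J^d,\QQ)$ over a general line $\ell$ comes from $H^2(\ell,R^1\otimes\QQ)$. This is the space of coinvariants of $H\otimes\QQ$, which is zero because $\pi_1(\ell-D)$ surjects onto $\pi_1(B^\circ)$. Since $H^1=H^7=0$, the second claim follows.

The first claim follows from Proposition \ref{brauer} and Poincar\'e duality, except for $k=4$. Let $N_d\subset H^4(J^d,\ZZ)_\fr$ be the lattice of Hodge classes, and $T_d$ its orthogonal complement. In degrees $0,2,6,8$ all the classes are Hodge classes. So $T_d\otimes\QQ$ is the orthogonal complement of the Hodge classes in $H^{\rm even}$, for the cup product or for the Mukai pairing. By duality, it is annihilated by the Hodge classes of positive degree. We claim that
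\begin{equation}\label{TK}
T_d=\ch(K^0_{\rm top}(J^d))\cap(T_d\otimes\QQ).
\end{equation}
If $\ch(\kappa)\in T_d\otimes\QQ$, then $c_1(\kappa)=0$, and $\ch(\kappa)=-c_2(\kappa)$ is integral. Conversely let $\alpha\in T_d$. As $H^7(J^d,\ZZ)=0$, all the classes of degree $4$, $6$ or $8$ survive in the Atiyah-Hirzebruch spectral sequence. So there is $\kappa$ with $\ch(\kappa)=\alpha+\alpha_6+\alpha_8$. For a line bundle $M$, the number $\alpha_6\cdot c_1(M)=\chi(\kappa\otimes M)-\chi(\kappa)$ is an integer. Hence $\alpha_6$ is integral, and we can modify $\kappa$ so that $\alpha_6=0$. Then $\alpha_8=\chi(\kappa)$ is an integer and can be removed as well. This proves (\ref{TK}).

A Fourier-Mukai equivalence preserves topological K-theory, the Mukai pairing, and the spaces $\bigoplus_{p-q=i}H^{p,q}$. By (\ref{TK}), it induces a Hodge isometry $T_0\simeq T_1=:T$. It also preserves the sum of the even Betti numbers, so $N_0$ and $N_1$ have the same rank $\rho$. By unimodularity, the Hodge structure $H^4(J^d,\ZZ)_\fr$ is the fiber product of $T^*\ra T^*/T$ with a surjection
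$$\psi_d:N_d^*\simeq\ZZ^\rho\ra T^*/T.$$
In $N_0$, the zero section and a fiber span a unimodular plane. So $T^*/T\simeq N_0^*/N_0$ is generated by $\rho-2$ elements. When a finite abelian group is generated by fewer than $\rho$ elements, any two surjections onto it from $\ZZ^\rho$ differ by an element of $\mathrm{GL}_\rho(\ZZ)$ \cite{dg}. Applying this to $\psi_0$ and $\psi_1$ concludes the proof.
\end{proof}

\section{Elliptic fibrations}

\subsection{The construction}

Fix $r\ge1$ and $m\ge0$. Let $P=(\PP^2)^r\times\PP^m$, with the very ample line bundle $A=\cO(1,\ldots,1,m+1)$. Let $g$ be a general section of $A^6$, with zero divisor $\Delta$ and affine complement $i:U\ra P$.

Let $Z$ be a smooth projective variety with a morphism to $P$, such that $\Delta$ pulls back to a smooth divisor. We denote by
$$q:W(Z)\ra Z$$
the Weierstrass fibration $\eta^2=\xi^3+g$, where $\xi$ and $\eta$ take values in $A^2$ and $A^3$. The variety $W(Z)$ is smooth, with canonical bundle $q^*(\omega_Z\otimes A)$. It has a zero section $s$ with normal bundle $A^{-1}$, and $R^1q_*\cO=A^{-1}$.

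The fibers over $\Delta$ are cuspidal cubics. So $R^1q_*\ZZ$ is the pull-back of $i_!\cT$, where $\cT$ is a rank two local system on $U$. The monodromy $\tau$ of $\cT$ around $\Delta$ satisfies $\tau^2-\tau+1=0$. In particular {\it $\tau-1$ is invertible over $\ZZ$}.

The zero section splits $Rq_*\ZZ$ into $\ZZ\oplus\ZZ[-2]\oplus R^1q_*\ZZ[-1]$. This gives a decomposition of integral Hodge structures
\begin{equation}\label{split}
H^k(W(Z),\ZZ)=q^*H^k(Z,\ZZ)\oplus s_*H^{k-2}(Z,\ZZ)\oplus V^k(Z),\qquad V^k(Z)=H_c^{k-1}(Z_U,\cT),
\end{equation}
where $Z_U$ is the preimage of $U$. The summand $V^\bullet(Z)=\ker s^*\cap\ker q_*$ is orthogonal to the other two.

\begin{lemma}\label{torsW}
If $Z$ is connected and its image in $P$ has dimension at least two, then $H^3(W(Z),\ZZ)_\tors\simeq H^3(Z,\ZZ)_\tors$.
\end{lemma}

\begin{proof}
We must show that $V^3(Z)$ is torsion free. Its $p$-torsion is a quotient of $H^1_c(Z_U,\cT/p)$, which is dual to $H^{2N-1}(Z_U,\cT^\vee/p)$, where $N=\dim Z$. Consider the Leray spectral sequence of the proper map $Z_U\ra U$. The $b$-th direct image is supported on the locus where the fibers have dimension at least $e=\lceil b/2\rceil$. If this locus has dimension $c$, then $c+e\le N$. As it is affine, it contributes only to total degrees at most $c+2e$. To reach $2N-1$ we would need $(c,e)=(0,N)$ or $(1,N-1)$. Then the image of $Z$ would be a point or a curve.
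\end{proof}

Now choose $r$ families of curves over $\PP^2$, given by $f_1,\ldots,f_r$, with compactified Jacobians $J^d_1,\ldots,J^d_r$. For $\e\in\{0,1\}^r$, put
$$Z_\e=J_1^{\e_1}\times\cdots\times J_r^{\e_r}\times\PP^m\ra P,\qquad X_\e=W(Z_\e).$$
We take $(f_1,\ldots,f_r,g)$ very general. In particular, the coefficients of these polynomials are algebraically independent over $\QQ$.

\subsection{Invariants}

\begin{proposition}\label{cyX}
The variety $X_\e$ is Calabi-Yau of dimension $n=4r+m+1$, and $\Br(X_\e)=(\ZZ/2)^{|\e|}$.
\end{proposition}

\begin{proof}
By Proposition \ref{cy}, the variety $Z_\e$ is simply connected, its canonical bundle is $A^{-1}$, and $\cO_{Z_\e}$ has no higher cohomology. So $\omega_{X_\e}$ is trivial, and
$$H^k(X_\e,\cO)=H^k(Z_\e,\cO)\oplus H^{k-1}(Z_\e,\omega_{Z_\e})$$
vanishes for $0<k<n$. As in Proposition \ref{cy}, $\pi_1(X_\e)$ is a quotient of the coinvariants of $\tau$, which vanish. The Brauer group is given by Lemma \ref{torsW}, the K\"unneth formula and Proposition \ref{brauer}.
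\end{proof}

\section{Double mirrors}

\subsection{Derived equivalence}

\begin{proposition}\label{dereq}
The varieties $X_\e$ are all D-equivalent. If $|\e|=|\e'|$, then $X_\e$ and $X_{\e'}$ are deformation equivalent.
\end{proposition}

\begin{proof}
We have $X_\e=J_k^{\e_k}\times_{\PP^2}S$, where $S$ does not depend on $\e_k$. So Proposition \ref{FM} allows us to change the entries of $\e$ one at a time.

For fixed $\e$, the smooth varieties $X_\e$ are parametrized by an open subset of an affine space. If $|\e|=|\e'|$, a permutation of the factors of $P$ identifies $X_{\e'}$ with a member of this family.
\end{proof}

\subsection{Hodge equivalence}

\begin{lemma}\label{clean}
The Hodge structure $V^k(Z_\e)$ does not depend on $\e$. Neither does the intersection form on $V^n(Z_\e)$.
\end{lemma}

\begin{proof}
Let $K_\e$ be the derived direct image of the constant sheaf $\ZZ$ by $Z_\e\ra P$. Let $K_\e^a$ be its cohomology sheaves for the middle perverse t-structure over $\ZZ$. We have $V^k(Z_\e)=H_c^{k-1}(U,K_\e\otimes\cT)$.

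\smallskip\noindent{\bf Step 1.} The general divisor $\Delta$ is transverse to a Whitney stratification adapted to the $K_\e$. So the stalk of $Ri_*(K^a_\e\otimes\cT)$ at a point of $\Delta$ is the derived tensor product of the stalk of $K^a_\e$ with the cone of $\tau-1$. This cone is zero. Hence
$$H^b_c(U,K_\e^a\otimes\cT)=H^b(U,K_\e^a\otimes\cT).$$
Since $U$ is affine, the left hand side vanishes for $b<0$ and the right hand side for $b>0$. This is Artin's vanishing theorem, which holds with integer coefficients \cite[Theorem 10.3.8]{kas}. The perverse Leray spectral sequence thus has a single column, and
\begin{equation}\label{Vk}
V^k(Z_\e)=H^0(P,K_\e^{k-1}\otimes i_!\cT).
\end{equation}

\noindent{\bf Step 2.} Locally on $P$, sections of the families of curves through their smooth loci give isomorphisms $Z_\e\simeq Z_{\e'}$. Two of these differ by a translation, that is, by a local section of the product of the relative groups $\Pic^0$. The fibers of this group are connected and commutative, so locally such a section is an exponential. The translation is then homotopic to the identity over the base, and acts trivially on $K_\e$. (This is the homotopy argument of \cite{ln}.) So the local isomorphisms $K_\e^a\simeq K_{\e'}^a$ agree on overlaps. Morphisms of perverse sheaves glue, and (\ref{Vk}) yields isomorphisms of groups $V^k(Z_\e)\simeq V^k(Z_{\e'})$.

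\smallskip\noindent{\bf Step 3.} Over $\QQ$, the sheaf $K_\e^{k-1}\otimes i_!\cT$ is the summand, cut out by the zero section, of a perverse direct image for $X_\e\ra P$. By \cite{saito} it underlies a pure Hodge module, which induces the Hodge structure of $V^k(Z_\e)$ through (\ref{Vk}). For $k=n$ it is Verdier self dual, and this duality induces the intersection form. Our isomorphism of sheaves is induced, \'etale locally on $P$, by algebraic isomorphisms $X_\e\simeq X_{\e'}$ that preserve the zero sections. So it respects the Hodge module structures and the dualities.
\end{proof}

\begin{proposition}\label{hodgeq}
For each $k$ the Hodge structures $H^k(X_\e,\ZZ)_\fr$ are all isomorphic. If $k=n$ is odd, they are Hodge isometric.
\end{proposition}

\begin{proof}
The first claim follows from (\ref{split}), Lemma \ref{clean}, Proposition \ref{hodgeJ} and the K\"unneth formula.

For the second one, it remains to consider the orthogonal complement of $V^n(Z_\e)$. This is the unimodular lattice
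$$\cA=q^*H^n(Z_\e,\ZZ)_\fr\oplus s_*H^{n-2}(Z_\e,\ZZ)_\fr,$$
with pairing given by $q^*a\cdot q^*b=0$, by $q^*a\cdot s_*b=\int ab$ and by $s_*a\cdot s_*b=-\int c_1(A)ab$. Decompose the cohomology of each Jacobian as $H^{\rm even}\oplus H^3\oplus H^5$. This splits $\cA$ into Hodge structures $\cA_t$, indexed by $t\in\{{\rm even},3,5\}^r$. By Proposition \ref{hodgeJ}, their isomorphism classes do not depend on $\e$, and multiplication by $c_1(A)$ preserves the type $t$.

Therefore $\cA_t$ pairs non trivially only with $\cA_{t^*}$, where $t^*$ is obtained by exchanging $3$ and $5$, and this pairing is perfect. Since $n$ is odd, $t\neq t^*$ whenever $\cA_t\ne0$. For each pair $\{t,t^*\}$, choose any Hodge isomorphism on $\cA_t$, and its inverse transpose on $\cA_{t^*}$. The sum is a Hodge isometry.
\end{proof}

\subsection{Failure of L-equivalence}

For a smooth projective complex variety $Z$, let $\beta_k(Z)$ be the dimension over $\FF_2$ of the $2$-torsion of $H^k(Z,\ZZ)$. By Bittner's theorem \cite{bit}, $K_0(\Var_\CC)$ is generated by smooth projective varieties, subject to the blow-up relations. The blow-up formula in cohomology shows that $\beta_k$ extends to an additive function on $K_0(\Var_\CC)$, and that $\beta_{k+2}(\LL a)=\beta_k(a)$; compare \cite{ek}. Put $\beta=\beta_3$. Then:
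\begin{itemize}
\item $\beta$ vanishes on the classes annihilated by a power of $\LL$;
\item $\beta$ vanishes on the ideal $(\LL)$, because $\beta_1=0$.
\end{itemize}
Stably birational smooth projective varieties have the same class modulo $\LL$. So $\beta$ is an invariant both of L-equivalence and of stable birationality.

\begin{proof}[Proof of Theorem \ref{A}]
For $n=4$, take $J^0$ and $J^1$ over $\PP^1\times\PP^1$, and apply Propositions \ref{FM}, \ref{cy} and \ref{brauer}. For $n\ge5$, take $X_0$ and $X_1$ with $r=1$ and $m=n-5$, and apply Propositions \ref{cyX} and \ref{dereq}. In both cases $\beta$ takes the values $0$ and $1$.
\end{proof}

When $|\e|=|\e'|$, the varieties $X_\e$ and $X_{\e'}$ have the same cohomology, and we need to degenerate. Let $\mathbb K$ be the field of Puiseux series in $t$ over $\CC$. By \cite[Section 3.1]{ns} there is a ring morphism
$$\Vol:K_0(\Var_{\mathbb K})\ra K_0(\Var_\CC),\qquad\Vol(\LL)=\LL,$$
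with the following property. Suppose that $X$ has a regular projective model over $\CC[[t]]$ whose special fiber is the reduced union of two smooth divisors $E_1,E_2$ meeting transversely. Then
\begin{equation}\label{vol}
\Vol[X]=[E_1]+[E_2]-(1+\LL)[E_1\cap E_2].
\end{equation}
We will let one of the families of curves acquire a section, so that its two Jacobians become birational in the limit.

\begin{proposition}\label{nonL}
If $X_\e$ and $X_{\e'}$ are L-equivalent, or stably birational, then $\e=\e'$.
\end{proposition}

\begin{proof}
Applying $\beta$ gives $|\e|=|\e'|$. By symmetry it is enough to prove that $\e_1=\e_1'$.

\smallskip\noindent{\bf Step 1.} Choose a linear form $\ell$ and quadratic forms $a,a_1,\ldots,a_6$ on $\PP^2$, as well as $f_2,\ldots,f_r,g$, whose complex coefficients are algebraically independent over $\QQ$. Put
$$f_1=(\ell^2+t^2a)+a_1x+\cdots+a_6x^6.$$
The coefficients of $(f_1,\ldots,f_r,g)$ in $\mathbb K$ are still algebraically independent over $\QQ$. The fields $\CC$ and $\mathbb K$ are algebraically closed, of the same uncountable cardinality. So there is a field isomorphism $\CC\simeq\mathbb K$ which sends our original coefficients to these new ones. The hypothesis therefore holds for the varieties $X_{\e,\mathbb K}$ and $X_{\e',\mathbb K}$ defined by the new coefficients. In particular
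\begin{equation}\label{equal}
\beta(\Vol[X_{\e,\mathbb K}])=\beta(\Vol[X_{\e',\mathbb K}]).
\end{equation}

\noindent{\bf Step 2.} Among the sextics with a given constant term, squares have codimension three. So the curves defined by $f_1$ remain integral for $t=0$, and we get a compactified Jacobian $\mathcal J^d$, flat and projective over $\CC[[t]]$. Locally over $\PP^2$, it is defined in $\PP^2\times M^d\times\mathrm{Spec}\,\CC[[t]]$ by
$$c_k=a_k\quad(1\le k\le 6),\qquad c_0=\ell^2+t^2a.$$
By Lemma \ref{higgs}, the singular locus of the hypersurface $\{c_0=\ell^2\}$ of $\PP^2\times M^d$ is $\{\ell=0\}\times N$. By Bertini's theorem, the first six equations define a smooth fivefold, transverse to this singular locus and to the smooth part of the hypersurface. So the special fiber of $\mathcal J^d$ is singular exactly along a smooth curve $\Gamma$, possibly disconnected. Since $c_1$ vanishes on $N$, this curve lies over the two points $\{\ell=a_1=0\}$, where $a\ne0$. Along $\Gamma$ the equation of $\mathcal J^d$ is
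$$v^2+uw=\ell^2+t^2a,$$
where $u,v,w,\ell$ are part of a coordinate system on the fivefold.

Blow up $\Gamma$. We get a regular model $\widetilde{\mathcal J}^d$ with reduced special fiber $\widetilde J^d\cup Q$. Here $\widetilde J^d$ is a resolution of the old special fiber, and $Q\ra\Gamma$ is a bundle of smooth quadric threefolds. They meet transversely along a bundle $Q'\ra\Gamma$ of smooth quadric surfaces.

\smallskip\noindent{\bf Step 3.} Let $Z'=J_2^{\e_2}\times\cdots\times J_r^{\e_r}\times\PP^m$ and $d=\e_1$. As $g$ is general, it cuts smooth divisors on $\widetilde J^d\times Z'$, on $Q\times Z'$ and on $Q'\times Z'$. So the Weierstrass fibration over $\widetilde{\mathcal J}^d\times Z'$ is a model of $X_{\e,\mathbb K}$ to which (\ref{vol}) applies. We obtain
$$\beta(\Vol[X_{\e,\mathbb K}])=\beta(W(\widetilde J^d\times Z'))+\beta(W(Q\times Z'))-\beta(W(Q'\times Z')).$$
Over each component of $\Gamma$, the maps from $Q$ and $Q'$ to $\PP^2$ are constant. There, the last two varieties are the products of $Q$ and $Q'$ with the same Weierstrass fibration over $Z'$. By Tsen's theorem, $Q$ and $Q'$ are both stably birational to $\Gamma$. So the last two terms cancel. By Lemma \ref{torsW}, the K\"unneth formula and Proposition \ref{brauer},
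$$\beta(\Vol[X_{\e,\mathbb K}])=\beta(\widetilde J^{\e_1})+|\e|-\e_1.$$

\noindent{\bf Step 4.} For $t=0$, the generic curve of the first family has the rational point $(x,y)=(0,\ell)$. So $\widetilde J^0$ and $\widetilde J^1$ are birational, and $\beta(\widetilde J^0)=\beta(\widetilde J^1)$. Equation (\ref{equal}) now reads $|\e|-\e_1=|\e'|-\e_1'$, whence $\e_1=\e_1'$.
\end{proof}

Theorem \ref{B} follows from Propositions \ref{cyX}, \ref{dereq}, \ref{hodgeq} and \ref{nonL}, with $m=n-4r-1$.

\subsection{Threefolds over the rational numbers}\label{three}

Now let $B=\PP^1$, and let $f$ be general with rational coefficients. The kernel of Proposition \ref{FM} is defined over $\QQ$, so $J^0$ and $J^1$ are D-equivalent Calabi-Yau threefolds over $\QQ$. A bar will denote extension of scalars to $\overline\QQ$, and $\Gal$ the absolute Galois group. Theorem \ref{C} is a consequence of the next statement.

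\begin{proposition}
For a Zariski dense set of choices of $f$, the threefolds $J^0$ and $J^1$ are not L-equivalent over $\QQ$.
\end{proposition}

\begin{proof}
For $Z$ smooth and projective over $\QQ$, let $\nu_k(Z)$ be the dimension of the space of Galois invariants in $H^k(\overline Z,\ZZ_2)_\fr\otimes\FF_2$. Tate twists are trivial modulo $2$. So, exactly as for $\beta_k$, Bittner's theorem shows that $\nu_k$ is an invariant of L-equivalence. For a Calabi-Yau threefold, $\nu_2(Z)=\dim(\Pic(\overline Z)/2)^{\Gal}$.

\smallskip\noindent{\bf Step 1.} Let $\Pi=\Pic(\overline\cC)$, and let $F$ denote the class of a fiber over $B$. We claim that, as Galois modules,
\begin{equation}\label{pic}
\Pic(\overline J{}^1)\simeq\ZZ\oplus F^\perp,\qquad\Pic(\overline J{}^0)\simeq\ZZ\oplus\Pi/\ZZ F.
\end{equation}
All the fibers are integral. So for each of $\overline\cC,\overline J{}^0,\overline J{}^1$, the Picard group modulo $F$ is that of the generic fiber. The generic curve has rational points, given by the lines of Step 2. By Lemma \ref{cocycle} and autoduality, each of these three quotients is an extension of $\ZZ$ by the Mordell-Weil group of its Jacobian.

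For $J^1$, the class of $\Theta$ splits off. Restriction to $\Theta\simeq\cC$ identifies the classes that are algebraically trivial on the fibers with $F^\perp\subset\Pi$.

For $J^0$, the zero section splits off $\ZZ F$. The line bundles of class $\theta$ on the generic fiber correspond to the degree one line bundles on the generic curve. This is a Galois equivariant isomorphism of torsors under the Mordell-Weil group, and these torsors determine the extensions. This proves (\ref{pic}).

\smallskip\noindent{\bf Step 2.} The projection of $\cC$ to the $x$-line is a conic bundle with twelve singular fibers. So $\Pi$ is unimodular of rank $14$. Let $h$ be the class of a conic, and $e_k$ that of a line in the $k$-th singular conic. The classes $h,e_1,\ldots,e_{12}$ are part of a basis of $\Pi$, and $F\cdot h=2$, $F\cdot e_k=1$.

We can choose $f$ so that, for all $k\neq l$, some $g_{kl}\in\Gal$ exchanges the two lines in the $k$-th conic, does the same in the $l$-th conic, and fixes the other lines. Indeed, by Hilbert's irreducibility theorem it suffices to check this for the generic $f$, and hence for one of its specializations with twelve singular conics. Take
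$$f=b_0^2\prod_{k=1}^6(x-\alpha_k)+b_1^2\prod_{l=1}^6(x-\alpha'_l)$$
over $\QQ(\alpha,\alpha')$, where $b_0,b_1$ are the coordinates on $B$. The lines are defined by the square roots of the twelve elements $\prod_l(\alpha_k-\alpha'_l)$ and $\prod_k(\alpha'_l-\alpha_k)$. Their product is a square. The valuations along the $\alpha_k-\alpha'_l$ show that there is no other relation between them modulo squares. So all the even sign changes occur.

\smallskip\noindent{\bf Step 3.} On $\Pi$, the element $g_{kl}$ is the product of the reflections in $e_k-e_l$ and $h-e_k-e_l$. Indeed the two maps agree on $h,F,e_1,\ldots,e_{12}$, which span $\Pi\otimes\QQ$. So for $z\in\Pi/2$,
$$g_{kl}z-z=(z\cdot h)(e_k+e_l)+\big(z\cdot(h+e_k+e_l)\big)h.$$
The classes $h$, $e_k+e_l$ and $F$ are independent modulo $2$. Hence, if $z$ is invariant modulo $F$, it is orthogonal to $h$ and to all the $e_k+e_l$. These are twelve independent conditions. They define the plane spanned by $h$ and $F$, which consists of invariant classes and is orthogonal to $F$ modulo $2$.

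Thus $F^\perp/2$ has a two-dimensional space of invariants, while $(\Pi/\ZZ F)/2$ has a one-dimensional one. By (\ref{pic}) we get $\nu_2(J^1)=3$ and $\nu_2(J^0)=2$.
\end{proof}

\end{document}
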